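\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Blow-up profiles in surface growth]{Blow-up profiles and uniqueness in a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35B44, 35B53, 35C06, 35K55}
\keywords{surface growth, critical space, self-similar solutions, one-sided criteria, non-uniqueness}
\begin{abstract}
We show that the one-dimensional surface growth model has no asymptotically
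self-similar blow-up, of the first or of the second kind, with a profile whose
slope grows less than cubically. The underlying Liouville theorems fail for
cubic growth. We also prove blow-up criteria that involve only one sign of the
slope or of the curvature, or only the curvature at critical points. With an
external force, uniqueness fails everywhere below the critical space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the possible loss of regularity and of uniqueness for
\begin{equation}\label{e:SG}
\partial_t h+\partial_x^4h+\partial_x^2(\partial_xh)^2=0
\end{equation}
on $\T=\R/L\Z$, for real solutions with zero mean. The equation describes the
height of a growing film, and \cite{BR15} surveys its origin and its analogy
with the 3D Navier-Stokes equations. It is invariant under
$h(t,x)\mapsto h(\lambda^4t,\lambda x)$, so that $\dot H^{1/2}$ is critical
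and the energy is super-critical. We write $|\cdot|_\alpha$ for the norm of
$\dot H^\alpha$ and $\|\cdot\|_p$ for the norm of $L^p$.

\subsection{Existence of solutions}

Global weak solutions were constructed by Stein \& Winkler \cite{SW05}, among
others. Our starting point is the local theory of Bl\"omker \& Romito.

\begin{theorem}[{\cite[Theorems 2.2 and 4.1, Section 1.3]{BR09}}]\label{t:BR}
For $h_0\in\dot H^{1/2}$ there is a maximal solution
$h\in C([0,T_\bullet);\dot H^{1/2})$ of \eqref{e:SG}. It is smooth for $t>0$,
and $\int e^{h}\,dx$ is non-increasing. If $T_\bullet<\infty$, then
$|h(t)|_\alpha$ blows up for every $\alpha>\frac12$, and
\begin{equation}\label{e:leray}
\|h_x(t)\|_2^2\geq c\,(T_\bullet-t)^{-1/4}.
\end{equation}
\end{theorem}

The existence part was extended to the largest critical space in \cite{BR12}.
On the behaviour at $T_\bullet$, the best results we know are the partial
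regularity theorem of O\.za\'nski \& Robinson \cite{OR19}, the local Serrin
condition of O\.za\'nski \cite{Oz19}, and the $\varepsilon$-regularity and
higher integrability results of Burczak, O\.za\'nski \& Seregin \cite{BOS21}.
Partial regularity with a force is treated in \cite{CLW26}. These criteria ask
for smallness or finiteness of a two-sided norm, and so do not exclude a large
self-similar singularity. Numerical evidence against such singularities is
reported in \cite[Section 4.1.2]{BR09}, and their existence is left open there
and in \cite[Section 4]{BR12}.

\subsection{Results}

We sharpen Theorem \ref{t:BR} in three ways.

In Section \ref{s:unique} we show that, once a force is allowed, the exponent
$\frac12$ cannot be lowered. There are two solutions with the same force and
zero initial condition, both smooth for $t>0$ and satisfying the energy
equality. The force belongs to $L^1(0,T;\dot H^\alpha)$ for all $\alpha<\frac12$.

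In Section \ref{s:reg} we strengthen the blow-up alternative. At a singular
time each sign of $h_x$ and each sign of $h_{xx}$ must blow up, at least at the
rate given by scaling. So must the curvature at the critical points of $h$.

Section \ref{s:blowup} contains the main result, Theorem \ref{t:main}, which
rules out asymptotically self-similar blow-up. It covers the natural length
scale $(T_\bullet-t)^{1/4}$, where a logarithmic drift of the height is allowed,
and all the scales $(T_\bullet-t)^{\gamma}$ with $0<\gamma<\frac14$. No smallness,
symmetry or decay of the profile is assumed. This answers the question of
\cite{BR09,BR12} for every profile whose slope is $o(|y|^3)$. The corresponding
results for Navier-Stokes are due to Ne\v cas, R\r u\v zi\v cka \& \v Sver\'ak
\cite{NRS96} and Tsai \cite{Ts98}, see also \cite{CW17}. They rest on a maximum
principle, which we replace by identities of Pohozaev type.

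\begin{remark}
We do not prove that $T_\bullet=\infty$ for all data. This was conjectured by
Putkaradze, Bohr \& Krug \cite{PBK97} and is still open, see \cite{Lee26}. Nor
do we exclude discretely self-similar blow-up, or show that
$|h(t)|_{1/2}$ or $\|h(t)\|_\infty$ must be unbounded at a singular time. Our
example of non-uniqueness needs the force.
\end{remark}

\subsection{The equation for the slope}

We use the notation
\[
v=h_x,\qquad V=v_x+v^2 .
\]
For smooth solutions, \eqref{e:SG} gives
\begin{equation}\label{e:vV}
h_t=-V_{xx},\qquad v_t=-V_{xxx},\qquad V_t=-V_{xxxx}-2vV_{xxx}.
\end{equation}
When $T_\bullet<\infty$ we set $\tau=T_\bullet-t$. The constants $c$ and $C$ may
change from line to line.

\section{Non-uniqueness below the critical space}\label{s:unique}

Consider the forced equation
\begin{equation}\label{e:forced}
h_t+h_{xxxx}+(h_x^2)_{xx}=f,\qquad h(0)=0 .
\end{equation}
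The space $L^1(0,T;\dot H^\alpha)$ for the force is critical when $\alpha=\frac12$.

\begin{theorem}\label{t:nonunique}
There are $T>0$ and functions $f$, $h^+$, $h^-$, smooth on $(0,T]\times\T$ and
with zero mean, such that $h^+\neq h^-$, both solve \eqref{e:forced}, and for
all $\alpha\in[0,\frac12)$,
\[
f\in L^1(0,T;\dot H^\alpha),\qquad
h^\pm\in C([0,T];\dot H^\alpha)\cap L^\infty(0,T;\dot H^{1/2})\cap L^2(0,T;\dot H^2).
\]
Both solutions are bounded and satisfy
\[
\|h(t)\|_2^2+2\int_0^t\|h_{xx}\|_2^2=2\int_0^t\!\!\int fh,\qquad t\in[0,T].
\]
\end{theorem}

\begin{remark}
The use of a self-similar force goes back to Vishik \cite{Vi18} and, for Leray
solutions of Navier-Stokes, to Albritton, Bru\'e \& Colombo \cite{ABC22}.
Writing the two solutions as $\bar h\pm\psi$ is a device of Golovkin
\cite{Go64}. We need no spectral analysis here, because we can choose $\psi$
first and then solve for $\bar h$.
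\end{remark}

We work in the variables $s=\log t$ and $y=xt^{-1/4}$. If
$\omega=t\,\Omega(s,y)$, then
\[
\omega_t+\omega_{xxxx}=\cL\Omega:=\Omega_s+\Omega-\tfrac y4\Omega_y+\Omega_{yyyy}.
\]

\begin{lemma}\label{l:linear}
There are $T,Y>0$ with $YT^{1/4}<L/2$, and smooth functions $\omega$, $b$ on
$(0,T]\times\T$, such that $\omega_{xx}\not\equiv0$,
\begin{equation}\label{e:linear}
\omega_t+\omega_{xxxx}+b\,\omega_{xxx}=0,
\end{equation}
and the following hold.
\begin{enumerate}
\item For $|x|\leq L/2$ we have $b=t^{-1/4}B(s,y)$, where $B$ is odd in $y$,
vanishes for $|y|\geq Y$, and is bounded with all its derivatives.
\item For $|x|\le L/2$ and $k\geq0$ we have
$|\partial_x^k\omega|\leq C_k\,t^{1-k/4}(1+|y|)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\Omega$ so that $\cL\Omega$ can be divided by $\Omega_{yyy}$.

\emph{Step 1. A first approximation.}
Let $G$ be the fundamental solution of $\partial_t+\partial_x^4$ on $\R$, and
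define $\Omega_*$ by
\[
t\,\Omega_*(xt^{-1/4})=\int_0^t r^{1/4}G(t-r,x)\,dr .
\]
The function $\Omega_*$ is even and continuous, with positive integral. Away
from $0$ it is smooth, solves $\cL\Omega_*=0$, and decays rapidly with all its
derivatives. In particular it is not a polynomial on $(0,\infty)$, so there is
$Y>0$ with $\Omega_*'''(Y)\neq0$. Notice also that $\cL(y^4-24)=0$.

Set $J=[Y/2,Y]$. Choose an even smooth function $\Omega_0(y)$, equal to $y^4-24$
for $|y|\leq Y/2$ and to $\Omega_*$ for $|y|\geq Y$. Then $\Omega_0'''\neq0$ near
the endpoints of $J$. After adding a small multiple of $y^3$, cut off near these
endpoints and extended evenly, we may assume by Sard's theorem that
$\Omega_0'''$ has only simple zeros in $J$. The function $F=\cL\Omega_0$ is
supported in $J\cup(-J)$.

Let
\[
\omega^0(t,x)=\sum_{n\in\Z}t\,\Omega_0\bigl((x+nL)t^{-1/4}\bigr)=t\,\Omega^0(s,y).
\]
For small $t$ and $|x|\leq L/2$ we have $\cL\Omega^0=F$. Moreover
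$\Omega^0-\Omega_0\to0$ with all derivatives as $s\to-\infty$, uniformly for
$|y|\leq Y$.

\emph{Step 2. Correction near the zeros.}
Around each of the finitely many zeros $\xi_0\in J$ of $\Omega_0'''$, choose a
compact interval in the interior of $J$ on which $\Omega_0''''\neq0$. We take these
intervals disjoint. Let $\chi$ be a cut-off supported in the interval and equal to $1$
near $\xi_0$. For small $\epsilon>0$ set
\[
\xi(s)=\xi_0+\epsilon\cos(s/\epsilon^2),\qquad
P(s,y)=\chi(y)\bigl(a_0+a_1(y-\xi)+\tfrac16a_3(y-\xi)^3\bigr),
\]
where
\begin{gather*}
a_1(s)=-2\epsilon F(\xi_0)\sin(s/\epsilon^2),\qquad
a_3(s)=-\Omega^0_{yyy}(s,\xi(s)),\\
a_0(s)=\int_{-\infty}^s e^{r-s}\bigl[(\dot\xi+\tfrac14\xi)a_1-F(\xi)\bigr](r)\,dr .
\end{gather*}
On the curve $y=\xi(s)$ we then have
\begin{equation}\label{e:curve}
(\Omega^0+P)_{yyy}=0,\qquad
\cL(\Omega^0+P)=F(\xi)+\dot a_0+a_0-(\dot\xi+\tfrac14\xi)a_1=0 .
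\end{equation}
Since $\dot\xi a_1=F(\xi_0)(1-\cos(2s/\epsilon^2))$, the bracket in the definition
of $a_0$ equals $-F(\xi_0)\cos(2r/\epsilon^2)+O(\epsilon)$. Hence
$a_0=O(\epsilon)$. Clearly $a_1=O(\epsilon)$, and $a_3=O(\epsilon)$ for
$s\leq s_0(\epsilon)$.

\emph{Step 3. Division.}
Let $\Omega$ be the sum of $\Omega^0$ and of all the corrections
$P(s,y)+P(s,-y)$. For $s\leq s_0(\epsilon)$ the difference $\Omega-\Omega_0$ is
$O(\epsilon)$ in $C^4(J)$. Fix $\epsilon$ small. Then $|\Omega_{yyyy}|\geq c$ on
the intervals of Step 2, and $|\Omega_{yyy}|\geq c$ on the rest of $J$. Thus
$\Omega_{yyy}$ vanishes in $J$ only on the curves $y=\xi(s)$, and to first order.
By \eqref{e:curve}, the function
\[
B=-\cL\Omega/\Omega_{yyy}\quad\text{on }J\cup(-J),\qquad B=0\quad\text{elsewhere},
\]
is smooth with bounded derivatives. It is odd because $\Omega$ is even. Now
$\omega=t\Omega$ and $b=t^{-1/4}B$ solve \eqref{e:linear}, and (2) holds by
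construction. Finally $\omega_{xx}\not\equiv0$, as $\Omega_{yy}\to12y^2$ for
$|y|\leq Y/2$ when $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonunique}]
Let $\psi=\omega_{xx}$, so that $\psi_t+\psi_{xxxx}+(b\psi_x)_{xx}=0$. Since $B$ is
odd, $H=\frac12\int_{-\infty}^yB$ vanishes for $|y|\geq Y$. The function
\[
\bar h=H(s,y)-\frac{t^{1/4}}{L}\int_\R H(s,y)\,dy,\qquad |x|\leq L/2,
\]
is periodic, has zero mean, and satisfies $2\bar h_x=b$. Set
\[
h^\pm=\bar h\pm\psi,\qquad
f=\bar h_t+\bar h_{xxxx}+(\bar h_x^2+\psi_x^2)_{xx}.
\]
As $(h^\pm_x)^2=\bar h_x^2+\psi_x^2\pm b\psi_x$, both functions solve the equation
with force $f$. They are bounded, and Lemma \ref{l:linear} with interpolation gives
\[
|h^\pm(t)|_\alpha\leq Ct^{\frac18-\frac\alpha4},\qquad
|f(t)|_\alpha\leq Ct^{-\frac78-\frac\alpha4},\qquad 0\leq\alpha\leq2 .
\]
This proves the stated regularity and $h^\pm(0)=0$. The energy equality holds on
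$[t_0,t]$ by smoothness, and we let $t_0\downarrow0$.
\end{proof}

\section{Regularity}\label{s:reg}

In this section $h$ is the solution of Theorem \ref{t:BR}, and $g_\pm$ denote the
positive and negative parts of a function $g$.

\begin{theorem}\label{t:onesided}
There is a universal constant $c>0$ such that, if $T_\bullet<\infty$, the following
hold for each choice of sign.
\begin{enumerate}
\item For $1\leq p\leq\infty$ and $\frac4q+\frac1p=2$,
\[
\int_{T_\bullet/2}^{T_\bullet}\|(h_{xx})_\pm\|_p^q\,dt=\infty .
\]
\item $\displaystyle\limsup_{t\uparrow T_\bullet}\ \tau^{1/4}\|(h_x)_\pm\|_\infty\geq c$.
\item $\displaystyle\limsup_{t\uparrow T_\bullet}\ \tau^{3/2}\sum_{x:\,h_x(t,x)=0}|h_{xx}(t,x)|^3\geq c$.
\end{enumerate}
\end{theorem}

\begin{remark}
All three conditions are scale invariant. Statement (1) with the sign $+$ follows
at once from the $H^1$ estimate in \cite{BR09}. The sign $-$ is the interesting
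one. Numerical solutions develop sharp valleys between smooth hills, and (1)
shows that sharp valleys cannot produce a singularity as long as the curvature
of the hills is controlled.
\end{remark}

\subsection{Four identities}

\begin{lemma}\label{l:identities}
For $0<t<T_\bullet$,
\begin{align}
\tfrac12\partial_t\int v^2&=-\int v_{xx}^2+\int v_x^3,\label{e:id1}\\
\tfrac12\partial_t\int V_x^2&=-\int V_{xxx}^2-\int v_xV_{xx}^2,\label{e:id2}\\
\tfrac13\partial_t\int v^3&=-2\int v\,v_{xx}^2,\label{e:id3}\\
\tfrac13\partial_t\int |v|^3&=-2\int |v|\,v_{xx}^2+\tfrac43\sum_{v=0}|v_x|^3.\label{e:id4}
\end{align}
\end{lemma}

The first identity is in \cite{BR09}. By the third, $\int v^3$ is conserved when
the term $\partial_x^4h$ is dropped. Integrals of motion of that reduced equation
were studied in \cite{PBK97}.

\begin{proof}
For \eqref{e:id1} and \eqref{e:id2}, test the last two equations in \eqref{e:vV}
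with $v$ and $-V_{xx}$ respectively. Let now $(a,b)$ be a full period or a
component of $\{v\neq0\}$. In the second case $v^2$ and $(v^2)_x$ vanish at both
ends. In either case $\int_a^bv^2(v^2)_{xxx}=0$, and
\[
\int_a^bv^2v_t=-\int_a^b(v^2)_{xx}v_{xx}=-2\int_a^bv\,v_{xx}^2-\tfrac23\bigl[v_x^3\bigr]_a^b .
\]
This gives \eqref{e:id3}. On a component we have
$-\operatorname{sgn}(v)[v_x^3]_a^b=|v_x(a)|^3+|v_x(b)|^3$. Each simple zero of $v$
is an endpoint of two components, so summation gives \eqref{e:id4}.
\end{proof}

\subsection{One-sided criteria}

We use the interpolation inequality for periodic functions
\begin{equation}\label{e:GN}
\|g_x\|_{2p'}^2\leq C\|g\|_2^{1-\frac1{2p}}\|g_{xx}\|_2^{1+\frac1{2p}},
\qquad 1\leq p\leq\infty,
\end{equation}
where $p'$ is the conjugate exponent.

\begin{proof}[Proof of Theorem \ref{t:onesided}]
\emph{1. The curvature.}
Take $g=v$ in \eqref{e:id1} for the sign $+$, and $g=V_x$ in \eqref{e:id2} for
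the sign $-$. By \eqref{e:GN} and Young's inequality,
\[
\tfrac12\partial_t\|g\|_2^2\leq-\|g_{xx}\|_2^2+\|(v_x)_\pm\|_p\|g_x\|_{2p'}^2
\leq C\|(v_x)_\pm\|_p^q\|g\|_2^2 .
\]
If the integral in (1) is finite, $\|g\|_2$ stays bounded by Gronwall's lemma. For
$g=v$ this contradicts \eqref{e:leray}. For $g=V_x$ it does too, since
$\|v_x\|_2^2=-\int vV_x$ and Poincar\'e's inequality give $\|v\|_2\leq C_L\|V_x\|_2$.

\emph{2. A lower bound in $L^3$.}
We have $\int v_x^3=-2\int vv_xv_{xx}\leq2\|v\|_3\|v_x\|_6\|v_{xx}\|_2$. So
\eqref{e:id1} and \eqref{e:GN} with $p=\frac32$ yield
$\partial_t\|v\|_2^2\leq C\|v\|_3^6\|v\|_2^2$. If $\|v\|_3^3\leq\delta\tau^{-1/2}$
near $T_\bullet$, it follows that $\|v\|_2^2=O(\tau^{-C\delta^2})$. By
\eqref{e:leray} there is therefore a universal $c_0>0$ with
\begin{equation}\label{e:L3}
\limsup_{t\uparrow T_\bullet}\tau^{1/2}\|v\|_3^3\geq c_0 .
\end{equation}

\emph{3. The critical points.}
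If the sum in (3) is at most $\delta\tau^{-3/2}$ near $T_\bullet$, then
\eqref{e:id4} gives $\|v\|_3^3\leq C+8\delta\tau^{-1/2}$. By \eqref{e:L3},
$\delta\geq c_0/8$.

\emph{4. The slope.}
The reflection $x\mapsto-x$ exchanges the two signs, so we consider only one.
Suppose that $v\geq-M/2$ near $T_\bullet$, where $M=\delta\tau^{-1/4}$. Put
\[
w=v+M,\qquad E=\int\bigl(\tfrac13v^3+Mv^2\bigr),\qquad D=\int w\,v_{xx}^2 .
\]
Then $|v|\leq w$ and $M\leq2w$. Moreover $\int wv^2\leq3E$ and
$M\int v^2\leq\frac65E$. From \eqref{e:id1} and \eqref{e:id3},
\[
\dot E=-2D-4M\int vv_xv_{xx}+\frac{M}{4\tau}\int v^2 .
\]
We estimate $|\int vv_xv_{xx}|\leq D^{1/2}(\int wv_x^2)^{1/2}$, and
\[
\int wv_x^2=-\tfrac12\int v(w+M)v_{xx}\leq\tfrac32(3E)^{1/2}D^{1/2}.
\]
Young's inequality now gives $\dot E\leq(C\delta^4+\frac3{10})E/\tau$. For
$\delta$ below a universal constant we get
$\|v\|_3^3\leq3E=O(\tau^{-2/5})$, which contradicts \eqref{e:L3}.
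\end{proof}

\section{Blow-up}\label{s:blowup}

Suppose that a singularity forms at $x_0$ on the length scale $\tau^\gamma$. The
time derivative and the non-linearity balance when the slope has size
$\tau^{3\gamma-1}$. By Theorem \ref{t:onesided}(2) this is large enough only for
$\gamma\leq\frac14$. The case $\gamma=\frac14$ is blow-up of the first kind, where
all terms of \eqref{e:SG} have the same order. For $\gamma<\frac14$ the blow-up is
of the second kind, and $\partial_x^4h$ is formally of lower order.

\begin{theorem}\label{t:main}
Let $h$ be the solution of Theorem \ref{t:BR} with $T_\bullet<\infty$, and let
$x_0\in\T$ and $0<\gamma\leq\frac14$. Assume that, as $\tau\downarrow0$,
\[
\tau^{1-3\gamma}h_x(T_\bullet-\tau,x_0+\tau^\gamma y)\longrightarrow v(y)
\qquad\text{in }L^3_\loc(\R),
\]
and that $v(y)=o(|y|^3)$ as $|y|\to\infty$. Then $v=0$.
\end{theorem}

The theorem follows from two Liouville theorems for the profile. From now on $v$
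is a function of $y$, and primes denote derivatives in $y$.

\subsection{Profiles of the first kind}

\begin{proposition}\label{p:first}
Let $\sigma\in\R$, and let $v\in L^2_\loc(\R)$ solve, in distributions,
\begin{equation}\label{e:first}
4V''=\sigma-yv,\qquad V=v'+v^2 .
\end{equation}
If $v=o(|y|^3)$, then $v=0$ and $\sigma=0$.
\end{proposition}

\begin{remark}
With $v=\varphi'$, equation \eqref{e:first} says that
$h=\frac\sigma4\log\tau+\varphi(x\tau^{-1/4})$ solves \eqref{e:SG} on the line.
The problem in \cite[Section 4.1.2]{BR09} is, up to a dilation of $y$, the case
$\sigma=0$ and $\varphi\in H^2(\R)$.
\end{remark}

\begin{proof}
The equation gives $V\in H^2_\loc$. Hence $v$ is continuous, and then smooth. Set
$q=yv-\sigma=-4V''$. Lemma \ref{l:decay}, applied to $v(y)$ and to $-v(-y)$, shows that
\begin{equation}\label{e:decay}
q=O(|y|^{-4}),\qquad v',V=O(|y|^{-2}),\qquad v'',V'=O(|y|^{-3}).
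\end{equation}
These bounds justify all the integrations by parts below.

\emph{Step 1. We have $\sigma\geq-\frac12$.}
Let $\varphi'=v$, so that $\varphi=\sigma\log|y|+O(1)$ at infinity. If
$\sigma<-\frac12$, then $e^{2\varphi}$ is integrable and
\[
\bigl(\sigma+\tfrac12\bigr)\int e^{2\varphi}=4\int e^{2\varphi}V''
=4\int e^{2\varphi}\bigl(2v'^2+6v^2v'+4v^4\bigr)=8\int e^{2\varphi}v'^2 .
\]
The last equality uses $\int(e^{2\varphi}v^3)'=0$. The two sides have different
signs, a contradiction.

\emph{Step 2. A Pohozaev identity.}
Define
\[
N=\int v^2,\qquad A=\int V'^2,\qquad B=\int y^2v'^2,\qquad Q=\int yv^3 .
\]
Notice that $\int V=N$ and $\int yvv'=-N/2$. Testing \eqref{e:first} with $V$ gives
\[
4A=\int(yv-\sigma)(v'+v^2)=Q-\bigl(\sigma+\tfrac12\bigr)N .
\]
Testing with $yV'$ gives
\[
2A=\int y^2v(v''+2vv')-\sigma\int yV'=N-B-\tfrac43Q+\sigma N .
\]
We eliminate $Q$ and use Step 1 to obtain
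\begin{equation}\label{e:pohozaev}
22A+3B=(1-\sigma)N\leq\tfrac32N .
\end{equation}
The inequality between the geometric and arithmetic means of $11A$, $11A$, $3B$
yields
\begin{equation}\label{e:upper}
363\,A^2B\leq N^3/8 .
\end{equation}

\emph{Step 3. An uncertainty principle.}
Since $\int q'^2=\int(v+yv')^2=B$, we have
\[
\int q^2=4\int V'q'\leq4\sqrt{AB},\qquad
\int v'^2=-\int vV'\leq\sqrt{AN}.
\]
On the other hand $\int qv'=-N/2$. By the Cauchy-Schwarz inequality
$N^2/4\leq4A\sqrt{BN}$, so that $N^3\leq256A^2B$. With \eqref{e:upper} this gives
$N^3\leq\frac{256}{2904}N^3$. Hence $v=0$, and then $\sigma=0$.
\end{proof}

\subsection{Profiles of the second kind}

Here the limit equation has no fourth order term, and the slope may jump. The
local energy inequality allows only jumps at which the slope increases.

\begin{proposition}\label{p:second}
Let $0<\gamma<\frac14$ and $\beta=4\gamma-1$. Let $\varphi\leq0$ be locally
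Lipschitz on $\R$, with $v=\varphi'$ and $V=v^2$. Assume that, in distributions,
\begin{equation}\label{e:second}
V''=\beta\varphi-\gamma yv,\qquad vV'\leq\tfrac23(v^3)' .
\end{equation}
If $v=o(|y|^3)$, then $\varphi=0$.
\end{proposition}

\begin{proof}
By the equation, $V\in C^1$. Notice that $\beta\varphi\geq0$. Suppose that
$\{V>0\}$ has a component $I=(a,b)$. At a finite endpoint of $I$ we have
$V=V'=0$. By Lemma \ref{l:sign}, $v$ changes sign at most once in $I$, and then
from negative to positive.

\emph{Step 1. If $b=\infty$, then $v>0$ for large $y$.}
Otherwise $v<0$ in $I$. Then $V''\geq c+\gamma y\sqrt V$ for large $y$, and so
$V'>0$ on $[R,\infty)$ for all large $R$. Multiplying by $V'$ and integrating, we
find that $u=V-V(R)$ satisfies $u'^2\geq\frac43\gamma R\,u^{3/2}$ on $[R,\infty)$.
Hence $V(2R)\geq cR^6$, against the growth assumption.

\emph{Step 2. If $b=\infty$, then $\varphi=O(1)$ and $v,V'=O(1/y)$ as $y\to\infty$.}
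For large $y$ the function $\varphi$ is increasing and non-positive, hence bounded.
There the quantity
\[
E=\tfrac12V'^2+\tfrac23\gamma yv^3-\beta\varphi V
\]
satisfies $E'=(\frac23\gamma-\beta)v^3>0$. We claim that $E\leq0$ for large $y$.

If not, $E\geq E_0>0$ on a half-line. At a point of this half-line where
$V''\geq0$ we have $\gamma yv\leq\beta\varphi$, and therefore $V'^2\geq2E_0$. Thus
$V'$ is strictly decreasing whenever $V'^2<2E_0$. If $V'$ is negative at one
point, it stays below a negative constant from then on, which contradicts $V>0$.
If $V'\geq0$ throughout, then $v\geq c>0$ and $V''\to-\infty$, which is also
impossible.

So $E\leq0$. This gives $\frac23\gamma yv\leq\beta\varphi$ and
$V'^2\leq2\beta\varphi V$, as required. By reflection, the same bounds hold at
$-\infty$ if $a=-\infty$.

\emph{Step 3. The identities on $I$.}
We have shown that $VV'$, $yV'^2$, $y^2v^3$ and $y\varphi V$ tend to $0$ at both
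ends of $I$, and that the integrals
\[
A=\int_IV'^2,\qquad Q=\int_Iyv^3,\qquad G=\int_I\varphi V\leq0
\]
converge. Set $K=\frac43y_*^2V(y_*)^{3/2}$ if $v$ changes sign at $y_*\in I$, and
$K=0$ otherwise. Away from $y_*$ we have $vV'=\frac23(v^3)'$, so that
\[
\int_Iy^2vV'=-\tfrac43Q-K,\qquad \int_Iy\varphi V'=-G-Q .
\]
Testing the equation with $V$ and with $yV'$ on $I$ gives
\[
\gamma Q=A+\beta G,\qquad
-\tfrac12A=-\beta(G+Q)+\tfrac43\gamma Q+\gamma K .
\]
The first identity shows that $Q\geq0$. Eliminating $G$, we get
\[
\tfrac32A+\bigl(\tfrac\gamma3-\beta\bigr)Q+\gamma K=0 .
\]
All terms are non-negative, so $A=0$. Then $V$ is constant on $I$ and tends to $0$
at its ends, a contradiction. Hence $v=0$, and the equation gives $\varphi=0$.
\end{proof}

\begin{remark}[Optimality]
Neither proposition holds with $O(|y|^3)$ in place of $o(|y|^3)$. The function
$v=-y^3/120$ solves \eqref{e:first} with $\sigma=-\frac15$, and
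$\varphi=-y^4/480$ solves \eqref{e:second} for every $\gamma$. Both come from the
explicit solution
\[
h=-\frac{x^4}{480\,\tau}-\frac{\log\tau}{20}
\]
of \eqref{e:SG} on the line.
\end{remark}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\beta=4\gamma-1$, $s=-\log\tau$ and $\nu=\tau^{-\beta}$. The function
$g(s,y)=\tau^{-\beta}h(T_\bullet-\tau,x_0+\tau^\gamma y)$ solves
\begin{equation}\label{e:rescaled}
g_s-\beta g+\gamma yg_y+(\nu g_{yy}+g_y^2)_{yy}=0,
\end{equation}
and $g_y\to v$ in $L^3_\loc$ as $s\to\infty$. Differentiate \eqref{e:rescaled} in
$y$, integrate over $s\in(n,n+1)$, and let $n\to\infty$.

If $\gamma=\frac14$, then $\nu=1$, and the limit says that $4(v'+v^2)''+yv$ is a
constant. Proposition \ref{p:first} gives $v=0$.

If $\gamma<\frac14$, then $\nu\to0$, and with $V=v^2$ the limit is
$(V''+\gamma yv)'=\beta v$. So $v$ has a primitive $\varphi$ that solves the
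equation in \eqref{e:second}. In particular $V\in C^1$, and $\varphi$ is locally
Lipschitz. It remains to check the other two assumptions of Proposition
\ref{p:second}.

Fix a test function $\Psi$ with $\int\Psi=1$, and let $m(s)=\int(g-\varphi)\Psi$.
By \eqref{e:rescaled}, $\dot m=\beta m+o(1)$. Since $\beta<0$, it follows that
$m\to0$, and so $g\to\varphi$ locally uniformly. If $\varphi$ were positive
somewhere, we would have
$\int e^h\,dx\geq c\tau^\gamma\exp(c\tau^\beta)\to\infty$, against Theorem
\ref{t:BR}. Hence $\varphi\leq0$.

Now let $\Psi\geq0$ be any test function. Testing \eqref{e:rescaled} with $\Psi g$
gives
\begin{multline*}
\partial_s\int\tfrac12\Psi g^2+\int\Psi g(\gamma yg_y-\beta g)
+\int\Psi''gg_y^2+\tfrac53\int\Psi'g_y^3\\
=\nu\int\bigl(2\Psi''g_y^2-\tfrac12\Psi''''g^2-\Psi g_{yy}^2\bigr).
\end{multline*}
We drop the last term, integrate over $(n,n+1)$ and pass to the limit, to get
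\[
-\int\Psi\varphi V''+\int\Psi''\varphi V+\tfrac53\int\Psi'v^3\leq0 .
\]
The first term equals $\int\Psi vV'-\int\Psi''\varphi V-\int\Psi'v^3$. Therefore
$\int\Psi vV'+\frac23\int\Psi'v^3\leq0$, which is the inequality in
\eqref{e:second}. Proposition \ref{p:second} gives $v=0$.
\end{proof}

\appendix
\section{The direction of jumps}

\begin{lemma}\label{l:sign}
Let $v\in L^\infty_\loc(\R)$ be such that $V=v^2\in C^1$ and
$vV'\leq\frac23(v^3)'$ in distributions. On each component of $\{V>0\}$ the sign
of $v$ agrees almost everywhere with a non-decreasing function.
\end{lemma}

\begin{proof}
On such a component write $v=\zeta\sqrt V$, with $\zeta=\pm1$. Since $V^{3/2}$ is
positive and $C^1$, the product rule gives
$0\leq\frac23(v^3)'-vV'=\frac23V^{3/2}\zeta'$.
\end{proof}

\section{Decay of profiles}

The next lemma turns sub-cubic growth into the bounds \eqref{e:decay}. The proof is
a rescaling argument in the spirit of \cite{PQS07}.

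\begin{lemma}\label{l:decay}
Let $v$ be a smooth solution of \eqref{e:first} on $[1,\infty)$ with $v=o(y^3)$.
Then, as $y\to\infty$,
\[
v=\frac\sigma y+O(y^{-5}),\qquad v',V=O(y^{-2}),\qquad v'',V'=O(y^{-3}).
\]
\end{lemma}

\begin{proof}
Set $r=v-\sigma/y$ and $U=V-\sigma(\sigma-1)y^{-2}$. Then
\begin{equation}\label{e:rU}
U=r'+\frac{2\sigma}{y}r+r^2,\qquad 4U''=-yr-24\sigma(\sigma-1)y^{-4}.
\end{equation}
It is enough to prove that $r=O(y^{-5})$. Indeed, $U''$ and the averages of $U$ over
unit intervals are then $O(y^{-4})$. Hence $U$, $U'$ and $r'$ are $O(y^{-4})$, and
the remaining bound follows from $v''=V'-2vv'$.

Suppose instead that $R_n^5|r(R_n)|\to\infty$ for some $R_n\to\infty$.

\emph{Step 1. Rescaling.}
Let $y_n\geq1$ be a maximum point of $|r|/w_n$, where
$w_n(y)=(y/R_n)^6+(R_n/y)^6$, and let $m_n=|r(y_n)|$. Then
$y_n^5m_n\geq\frac12R_n^5|r(R_n)|\to\infty$, and in particular $y_n\to\infty$. By
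maximality,
\[
|r|\leq64m_n\quad\text{on }[y_n/2,2y_n],\qquad |r'(y_n)|\leq6m_n/y_n .
\]
Define
\[
\ell_n=\max\bigl\{(4/y_n)^{1/3},\,2(m_n/y_n)^{1/2}\bigr\},\qquad
\nu_n=\frac4{\ell_n^3y_n},\qquad \theta_n=\frac{4m_n}{\ell_n^2y_n}.
\]
Then $\max\{\nu_n,\theta_n\}=1$. The growth assumption gives $\ell_n/y_n\to0$. With
$y=y_n+\ell_nz$, set
\[
u_n(z)=\frac{r(y)}{m_n},\qquad W_n(z)=\frac{4U(y)}{\ell_n^2y_nm_n},
\qquad |z|\leq\frac{y_n}{2\ell_n}.
\]
With primes now denoting derivatives in $z$, \eqref{e:rU} becomes
\[
W_n=\nu_nu_n'+\theta_nu_n^2+\kappa_nu_n,\qquad W_n''=-\rho_nu_n+\epsilon_n,
\]
where $\rho_n=y/y_n$, $\kappa_n=2\sigma\nu_n\ell_n/y$, and
$\epsilon_n=O(y_n^{-5}m_n^{-1})$. Moreover $|u_n|\leq64$, $|u_n(0)|=1$ and
$u_n'(0)\to0$.

The function $W_n''$ and the averages of $W_n$ over unit intervals are bounded,
uniformly in $n$ and $z$. Hence so are $W_n$, $W_n'$ and $\nu_nu_n'$, and also
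\[
E_n=\tfrac12W_n'^2+\rho_n\bigl(\tfrac23\theta_nu_n^3+\nu_nu_nu_n'\bigr).
\]
Differentiating, and using that $\epsilon_n$, $\rho_n'$, $\kappa_n'$ and
$\kappa_nu_n'$ tend to $0$ uniformly, we find
\begin{equation}\label{e:En}
E_n'=\rho_n\nu_nu_n'^2+o(1).
\end{equation}
Along a subsequence, $\nu_n\to\nu$, $\theta_n\to\theta$, and $W_n\to W$ in
$C^1_\loc(\R)$, with $W$ bounded. Also $\rho_n\to1$ locally uniformly.

\emph{Step 2. The case $\nu>0$.}
Along a further subsequence $u_n\to u$ in $C^1_\loc$, where
\[
W=\nu u'+\theta u^2,\qquad W''=-u,\qquad |u(0)|=1 .
\]
The function $u$ is bounded with all its derivatives. The limit $E$ of $E_n$ is
bounded and $E'=\nu u'^2$, so $u'\in L^2(\R)$. Therefore $u'$, $u''$ and $u'''$ tend
to $0$ at $\pm\infty$. The same follows for $W'$ and $W''$, and thus for $u$ and $E$.
As $E$ is monotone, $u'=0$. Hence $u=0$, a contradiction.

\emph{Step 3. The case $\nu=0$.}
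Now $\theta=1$ and $W(0)=1$. By \eqref{e:En}, $\nu_nu_n'^2$ is bounded in $L^1_\loc$.
So $\nu_nu_n'\to0$ and $u_n^2\to W$ in $L^2_\loc$. Again by \eqref{e:En}, a
subsequence of $E_n$ converges in $L^1_\loc$ to a non-decreasing function. Thus
$u_n^3$ converges in $L^1_\loc$, and we may assume $u_n\to u$ almost everywhere. In
the limit,
\[
W=u^2,\qquad W''=-u,\qquad \bigl(\tfrac12W'^2+\tfrac23u^3\bigr)'\geq0 .
\]
The last relation reads $uW'\leq\frac23(u^3)'$, so Lemma \ref{l:sign} applies. Let
$(a,b)$ be the component of $\{W>0\}$ that contains $0$. At a finite endpoint,
$W=W'=0$. There are two possibilities.

If $u>0$ near $b$, then $W''=-\sqrt W<0$ there. For finite $b$, this and
$W(b)=W'(b)=0$ force $W<0$ near $b$. For $b=\infty$, the positive concave function $W$ is
eventually non-decreasing, so $W''\leq-c<0$ and $W$ cannot stay positive.

If $u<0$ on $(a,b)$, then $W'$ is strictly increasing there. But $W'$ tends to $0$
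at both ends, where at an infinite end we use that $W$ is bounded.

Both cases are impossible, and the lemma is proved.
\end{proof}

\end{document}
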